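\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Property (T) for locally Roelcke precompact groups]{Property (T) for locally Roelcke precompact Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every coarsely bounded subset of a locally Roelcke precompact Polish group is dominated by a compact subset: in affine isometric actions on a superreflexive space, the first displaces no point by more than a fixed multiple of what the second does. Consequently, the characterizations of Kazhdan's property (T) by fixed points and by reduced cohomology extend from locally compact groups to this class.

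For Roelcke precompact groups we obtain property (T), with Kazhdan projections, on all superreflexive spaces. In the case of Hilbert spaces this gives an elementary proof of Ibarluc\'ia's theorem that these groups are Kazhdan. We also show that superreflexivity is the right hypothesis.
\end{abstract}
\maketitle

\section{Introduction}
Kazhdan's property (T) is well understood in two classes of Polish groups, for reasons that have so far been unrelated. Among the locally compact groups it is a geometric condition. By the Delorme--Guichardet theorem it is equivalent to property (FH), that every affine isometric action on a Hilbert space has a fixed point \cite{BHV}, and by a theorem of Y.~Shalom it is equivalent, for compactly generated groups, to the vanishing of reduced first cohomology \cite{Shalom}. Among the Roelcke precompact groups it is automatic. This was deduced from classifications of unitary representations for the unitary group in \cite{Bekka} and for oligomorphic groups in \cite{Tsankov,ET}, and was proved in general by T.~Ibarluc\'ia \cite{Ibarlucia} using stability theory in continuous logic.

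Both classes lie within that of the \emph{locally Roelcke precompact} groups of C.~Rosendal and J.~Zielinski \cite{Rosendal,Zielinski}. Further members include the isometry groups of Hilbert space, of infinite-dimensional hyperbolic space, of the Urysohn space and of metrically homogeneous graphs, and by \cite{BYT} they are exactly the automorphism groups of locally $\aleph_0$-categorical structures. Some have property (T), such as the isometry group of the integral Urysohn space \cite{BJJ}, and some do not. Is the difference again a geometric one?

The obstacle is that property (T) is defined by compact sets, whereas the geometry of a Polish group is carried by its coarsely bounded sets, which are typically far from compact. For a locally bounded Polish group, (FH) is equivalent to the existence of a \emph{coarsely bounded} Kazhdan set \cite[Proposition 2.13]{ADM}, but it does not imply property (T) \cite{Pestov}. Our main result removes this obstacle for locally Roelcke precompact groups, and does so well beyond Hilbert spaces.

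\begin{thm*}[below as Theorems \ref{domination}, \ref{F implies T}, \ref{characterization} and \ref{projection}]
Let $G$ be a locally Roelcke precompact Polish group and $A\subseteq G$ a coarsely bounded set. There is a compact set $Q\subseteq G$ and, for each superreflexive space $B$, a constant $c$ so that
\[ \sup_{g\in A}\|g\xi-\xi\|\leqslant c\,\max_{q\in Q}\|q\xi-\xi\| \]
for every continuous affine isometric action of $G$ on $B$ and every $\xi\in B$. Moreover:
\begin{itemize}
\item $G$ has property (T) if and only if it has property (FH), and if and only if it is generated by a coarsely bounded set and all of its orthogonal representations have trivial reduced first cohomology.
\item For every superreflexive $B$, the fixed point property $(F_B)$ implies $(T_B)$.
\item If $G$ is Roelcke precompact, it has $(T_B)$ for every superreflexive $B$. The projection onto the invariant vectors is then a norm limit of averages over compactly supported probability measures that do not depend on the representation on $B$.
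\end{itemize}
\end{thm*}

If $G$ has an open Roelcke precompact subgroup, the equivalence of (T) and (FH) follows readily from \cite{Ibarlucia} and \cite{ADM}. In general there is no such subgroup, and there is no Haar measure. What replaces both is Theorem \ref{averaging}: every vector can be made almost invariant under a fixed identity neighborhood by averaging it over a fixed, small, compact set. As in \cite{ET,Ibarlucia}, the proof is by back-and-forth, but here it goes between a Banach space and its dual and uses no model theory. It does not recover the \emph{finite} Kazhdan sets that \cite{Ibarlucia} provides for the unitary representations of Roelcke precompact groups without compact quotients.

Section \ref{sec background} collects what we need about the groups and the Banach spaces. In Section \ref{sec regularization} we prove the single step of the back-and-forth, and in Section \ref{sec averaging} we iterate it. The displayed inequality is derived in Section \ref{sec displacement}. Section \ref{sec characterizations} contains the characterizations of property (T), together with one of the Haagerup property, and Section \ref{sec projections} treats Roelcke precompact groups. Section \ref{sec examples} shows that the hypotheses on $G$ and on $B$ are needed.

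\section{Bounded sets and superreflexive spaces}\label{sec background}

\subsection{Locally Roelcke precompact groups}
A subset $A$ of a Polish group is \emph{Roelcke precompact} if for each identity neighborhood $V$ there is a finite $F$ with $A\subseteq VFV$. When $V$ is symmetric we may take $F\subseteq VAV$, by discarding useless elements. The group is \emph{locally Roelcke precompact} if it has a Roelcke precompact identity neighborhood. A set is \emph{coarsely bounded} if every continuous left-invariant pseudometric is bounded on it.

Until Section \ref{sec examples}, $G$ is a locally Roelcke precompact Polish group. By \cite{Zielinski}, its Roelcke precompact subsets are exactly its coarsely bounded subsets, and we simply call them \emph{bounded}. Also by \cite{Zielinski}, its Roelcke completion $X$ is locally compact. Using \cite{Rosendal}, fix a compatible left-invariant metric $d$ whose sets of finite diameter are the bounded sets, and put
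\[ V_r=\{g\in G\mid d(1,g)<r\}. \]
Each $V_r$ is symmetric, open and Roelcke precompact, and $V_rV_s\subseteq V_{r+s}$.

The next lemma extends Roelcke precompactness from elements to tuples. It is a form of the properness of the spaces of orbit closures in \cite[Section 1]{BYT}.

\begin{lem}\label{tuples}
For $0<t\leqslant r$ and $N\in\mathbb N$ there is a finite $F\subseteq V_{3r}$ so that, for all $g_1,\dots,g_N\in V_r$, some $u\in V_t$ satisfies $ug_1,\dots,ug_N\in FV_t$.
\end{lem}

\begin{proof}
Elements of $F$ outside $V_tV_rV_t$ can be discarded, so we may ignore the requirement $F\subseteq V_{3r}$. We use induction on $N$, the case $N=0$ being trivial. Let $F'$ work for $N$ and $t/2$. Choose $0<t'\leqslant t/2$ with $V_{t'}f\subseteq fV_{t/2}$ for all $f\in F'$, and a finite $F''$ with $V_{2r}\subseteq V_{t'}F''V_{t'}$. Given $g_1,\dots,g_{N+1}\in V_r$, take $u'\in V_{t/2}$ with $u'g_i\in F'V_{t/2}$ for $i\leqslant N$, and then $u''\in V_{t'}$ with $u''u'g_{N+1}\in F''V_{t'}$. For $i\leqslant N$ we have $u''u'g_i\in V_{t'}F'V_{t/2}\subseteq F'V_t$. So $F=F'\cup F''$ and $u=u''u'$ are as required.
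\end{proof}

\subsection{Superreflexive spaces}
Banach spaces are real, and complex ones are regarded as real. A space is \emph{superreflexive} if it has an equivalent uniformly convex norm. This property passes to duals, closed subspaces and ultrapowers, and implies reflexivity. We quantify it as follows.

\begin{defn}
For an integer $n\geqslant2$, let $\theta(t)=(t/n)^n$. The class $\B_n$ consists of the Banach spaces $B$ such that each of $B$ and $B^*$ carries a second norm $p\leqslant\|\cdot\|$ with
\begin{equation}\label{convexity}
p\Big(\frac{x+y}2\Big)\leqslant\max\{p(x),p(y)\}-\theta(\|x-y\|)\qquad\text{whenever } p(x),p(y)\leqslant1 .
\end{equation}
\end{defn}

The two norms need not be dual to each other. Taking $y=-x$ shows that $\|\cdot\|\leqslant np$. Thus the members of $\B_n$ are superreflexive, and $\B_n$ is closed under duals. The supremum of $p\circ T$ over all surjective linear isometries $T$ again satisfies \eqref{convexity}, so \emph{we always take $p$ to be invariant under these isometries}.

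Hilbert spaces lie in $\B_3$, and every superreflexive space lies in some $\B_n$. Indeed, by Pisier's theorem \cite{Pisier75}, such a space has a norm $p$ with $p\leqslant\|\cdot\|\leqslant Mp$ and modulus of convexity at least $ct^\beta$, for some $M,c>0$ and $\beta\geqslant2$. This gives \eqref{convexity} with $c(t/M)^\beta$ in place of $\theta(t)$, where $t=\|x-y\|\leqslant2M$, and hence gives \eqref{convexity} itself for all large $n$. The same applies to the dual.

\subsection{Representations}
A \emph{representation} is a continuous action by linear isometries, and an \emph{affine action} is a continuous action by affine isometries. A representation on $B\in\B_n$ induces one on $B^*$ by $\ip{g\xi}{g\eta}=\ip\xi\eta$. To see continuity, let $\|\eta\|\leqslant1$ and $g_k\to1$. Then $g_k\eta\to\eta$ weakly, so $\liminf p((g_k\eta+\eta)/2)\geqslant p(\eta)$, and \eqref{convexity} gives $\|g_k\eta-\eta\|\to0$. We write the pairing of $B$ with $B^*$ in either order.

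For $\xi\in B$, the unique minimizer of $p$ on $\cconv(G\xi)$ belongs to the space $B^G$ of invariant vectors. If $\xi_0\in\cconv(G\xi)$ and $\eta_0\in\cconv(G\eta)$ are any invariant vectors, then $\ip{\xi_0}\eta=\ip{\xi_0}{\eta_0}=\ip\xi{\eta_0}$. So $\cconv(G\xi)$ contains exactly one invariant vector, $P\xi$, and $P$ is an equivariant linear projection onto $B^G$ of norm at most $1$. This is the classical Alaoglu--Birkhoff projection.

Call $\xi$ \emph{$(A,\eps)$-invariant} if $\|g\xi-\xi\|\leqslant\eps$ for all $g\in A$, and put $C_r(\xi)=\cconv(V_r\xi)$. If $\xi'\in C_r(\xi)$, then $C_s(\xi')\subseteq C_{r+s}(\xi)$. Also, if $\xi$ is $(V_r,\eps)$-invariant and $\|\eta\|\leqslant1$, then
\begin{equation}\label{pairing}
|\ip\xi{\eta'}-\ip\xi\eta|\leqslant\eps\qquad\text{for all }\eta'\in C_r(\eta).
\end{equation}

\section{Regularization of vectors}\label{sec regularization}
In this section and the next, $n$ is fixed and all Banach spaces belong to $\B_n$. The constants and subsets of $G$ that we construct may depend on $n$, but never on the space, the representation or the vector.

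The first lemma is a version of Maurey's approximate Carath\'eodory theorem \cite{Maurey}.

\begin{lem}\label{caratheodory}
For $\eps>0$ there is an $N\geqslant1$ so that, if $S$ is a subset of the unit ball of $B$ and $x\in\cconv(S)$, then $\dist(x,\conv\{x_1,\dots,x_N\})\leqslant\eps$ for some $x_1,\dots,x_N\in S$.
\end{lem}

\begin{proof}
Having chosen $x_1,\dots,x_k$, where $k\geqslant0$, let
\[ H_k=\{\eta\in B^*\mid\|\eta\|\leqslant1\text{ and }\ip{x_i-x}\eta\geqslant\eps\text{ for all }i\leqslant k\}. \]
If $H_k\neq\emptyset$, let $\eta_k$ minimize $p$ on $H_k$ and choose $x_{k+1}\in S$ with $\ip{x_{k+1}-x}{\eta_k}\leqslant\eps/2$. If also $H_{k+1}\neq\emptyset$, then $\|\eta_{k+1}-\eta_k\|\geqslant\eps/4$. The midpoint of $\eta_k$ and $\eta_{k+1}$ lies in $H_k$, so \eqref{convexity} gives $p(\eta_k)\leqslant p(\eta_{k+1})-\theta(\eps/4)$. Therefore, if $N>1/\theta(\eps/4)$, then $H_k=\emptyset$ for some $k\leqslant N$. The Hahn--Banach theorem gives the conclusion.
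\end{proof}

Next, an energy increment argument finds an average of a vector that is almost invariant under a much larger neighborhood than the one averaged over.

\begin{lem}\label{gap}
For $\eps>0$ and $0<\kappa\leqslant\frac12$ there is a $\rho=\rho(\eps,\kappa)\in(0,\frac12]$ so that, for every representation, every $\xi$ with $\|\xi\|\leqslant1$ and every $r>0$, there is an $s\in[\rho r,r]$ for which $C_{\kappa s}(\xi)$ contains a $(V_{2s},\eps)$-invariant vector.
\end{lem}

\begin{proof}
Fix an integer $J>1/\theta(\eps)$ and let $\rho=(\kappa/2)^{2J}$. Put $s_j=(\kappa/2)^jr$ and let $m_j$ be the minimum of $p$ on $C_{s_j}(\xi)$. As $0\leqslant m_0\leqslant m_1\leqslant\dots\leqslant1$, there is an odd $j<2J$ with $m_{j+1}-m_{j-1}<\theta(\eps)$. Let $s=s_j$, and let $\xi'$ minimize $p$ on $C_{s_{j+1}}(\xi)\subseteq C_{\kappa s}(\xi)$. For $h\in V_{2s}$, both $\xi'$ and $h\xi'$ lie in $C_{s_{j-1}}(\xi)$, because $2s_j+s_{j+1}\leqslant s_{j-1}$. Hence
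\[ m_{j-1}\leqslant p\Big(\frac{\xi'+h\xi'}2\Big)\leqslant m_{j+1}-\theta(\|h\xi'-\xi'\|), \]
and so $\|h\xi'-\xi'\|<\eps$.
\end{proof}

Put $\kappa_\eps=\rho(\eps,\frac12)$ and $\rho_\eps=\rho(\eps,\kappa_\eps)$.

\begin{defn}
An \emph{$\eps$-regularization} of $\xi$ \emph{at scale $s$} is a $(V_{2s},\eps)$-invariant element of $C_{\kappa_\eps s}(\xi)$.
\end{defn}

For $\|\xi\|\leqslant1$ and $r>0$, Lemma \ref{gap} yields two facts:
\begin{itemize}
\item[(R1)] $C_r(\xi)$ contains a $(V_{\kappa_\eps r},\eps)$-invariant vector.
\item[(R2)] $\xi$ has an $\eps$-regularization at some scale in $[\rho_\eps r,r]$.
\end{itemize}

The following lemma is the heart of the argument. It trades a regularization on one side of the pairing for a much finer one on the other side, at the price of a translation taken from a fixed finite set.

\begin{lem}\label{exchange}
Let $\eps,b>0$ and $0<a\leqslant r$. There is a nonempty finite $F\subseteq V_{3r}$ with the following property. Suppose that, for some representation on $B$,
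\begin{itemize}
\item $\xi\in B$ and $\eta\in B^*$ have norm at most $1$,
\item $\xi'$ is an $\eps$-regularization of $\xi$ at a scale $s\in[a,r]$, and
\item $\eta'\in C_a(\eta)$ is $(V_b,\eps)$-invariant.
\end{itemize}
Then $\ip{f^{-1}\xi}{\eta'}\geqslant\ip{\xi'}\eta-5\eps$ for some $f\in F$.
\end{lem}

\begin{proof}
Take $N$ from Lemma \ref{caratheodory}, let $t=\min\{\kappa_\eps a,b\}$, and take $F$ from Lemma \ref{tuples}.

By (R1), there is a $(V_{\kappa_\eps s},\eps)$-invariant vector $\eta''\in C_s(\eta')\subseteq C_{2s}(\eta)$. Now $\xi'$ lies in $C_{\kappa_\eps s}(\xi)$ and is $(V_{2s},\eps)$-invariant, so two applications of \eqref{pairing} give
\[ \ip\xi{\eta''}\geqslant\ip{\xi'}{\eta''}-\eps\geqslant\ip{\xi'}\eta-2\eps . \]
By Lemma \ref{caratheodory}, $\eta''$ is within $\eps$ of a convex combination $\sum_{i=1}^N\lambda_ig_i\eta'$ with $g_i\in V_s\subseteq V_r$. Write $ug_i=f_iv_i$, where $u,v_i\in V_t$ and $f_i\in F$. Both $\eta'$ and $\eta''$ are $(V_t,\eps)$-invariant, so
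\[ \Big\|\eta''-\sum_i\lambda_if_i\eta'\Big\|\leqslant\|\eta''-u\eta''\|+\Big\|\eta''-\sum_i\lambda_ig_i\eta'\Big\|+\sum_i\lambda_i\|v_i\eta'-\eta'\|\leqslant3\eps . \]
Hence $\ip\xi{f_i\eta'}\geqslant\ip\xi{\eta''}-3\eps\geqslant\ip{\xi'}\eta-5\eps$ for some $i$.
\end{proof}

\section{Averaging over compact sets}\label{sec averaging}
For a locally compact group, the next theorem is proved by convolving with a continuous function of small support.

\begin{thm}\label{averaging}
For every $\eps>0$ and identity neighborhood $V$, there are a compact set $Q\subseteq V$ and an identity neighborhood $W$ so that, for every representation of $G$ on a space $B\in\B_n$ and every $\xi\in B$, the set $\conv(Q\xi)$ contains a $(W,\eps\|\xi\|)$-invariant vector.
\end{thm}

\begin{proof}
We first construct $Q$. Fix a complete compatible metric $d'$ on $G$, and let $\eps_k=2^{-k}\eps/25$. We choose radii $r_k>0$ and finite sets $F_k$, writing $a_k=\rho_{\eps_k}r_k\leqslant r_k/2$. Take $r_0$ with $V_{7r_0}\subseteq V$, and let $r_1=a_0$. Once $r_k$ and $r_{k+1}$ are known, let $F_k\subseteq V_{3r_k}$ be given by Lemma \ref{exchange} for
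\[ (\eps,a,r,b)=(\eps_k,a_k,r_k,a_{k+1}). \]
Put $E_k=E_{k-2}F_k$, where $E_{-2}=E_{-1}=\{1\}$. Since $E_k$ is finite, we can choose $r_{k+2}\leqslant a_{k+1}$ so small that
\[ d'(e,ef)\leqslant2^{-k}\qquad\text{for all }e\in E_k\text{ and }f\in V_{3r_{k+2}}. \]
Note that $F_k$ depends on $r_{k+1}$, so $F_{k+1}$ could not have been made small relative to $F_k$. This is why the even and odd stages are multiplied separately.

The infinite products
\[ x=f_0f_2f_4\cdots\qquad\text{and}\qquad y=f_1f_3f_5\cdots \]
converge in $(G,d')$, uniformly for $(f_k)$ in the compact space $\prod_kF_k$. So the set $Q$ of all the resulting elements $yx^{-1}$ is compact. As $r_{k+1}\leqslant r_k/2$, we have $d(1,yx^{-1})\leqslant3\sum_kr_k\leqslant6r_0$, and therefore $Q\subseteq V$. Let $W=V_{a_0}$.

Now consider a representation on $B$ and a unit vector $\xi$. By (R2), fix an $\eps_0$-regularization $\xi'$ of $\xi$ at a scale in $[a_0,r_0]$. It is $(W,\eps_0)$-invariant. We claim that
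\begin{equation}\label{claim}
\max_{q\in Q}\ip{q\xi}\eta\geqslant\ip{\xi'}\eta-10\eps_0\qquad\text{for all }\eta\in B^*\text{ with }\|\eta\|\leqslant1 .
\end{equation}

Given $\eta$, we define vectors $\zeta_k$ of norm at most $1$, lying alternately in $B$ and $B^*$, and for each an $\eps_k$-regularization $\zeta_k'$ at a scale in $[a_k,r_k]$. Begin with $\zeta_0=\xi$, $\zeta_0'=\xi'$ and $\zeta_1=\eta$. Suppose $\zeta_k$, $\zeta_k'$ and $\zeta_{k+1}$ are defined, and choose $\zeta_{k+1}'$ by (R2). It is $(V_{a_{k+1}},\eps_k)$-invariant, and it lies in $C_{a_k}(\zeta_{k+1})$ because $r_{k+1}\leqslant a_k$. So Lemma \ref{exchange}, applied to $B$ for even $k$ and to $B^*$ for odd $k$, gives an $f_k\in F_k$ such that $\zeta_{k+2}=f_k^{-1}\zeta_k$ satisfies
\[ \ip{\zeta_{k+1}'}{\zeta_{k+2}}\geqslant\ip{\zeta_k'}{\zeta_{k+1}}-5\eps_k . \]
Summing, we get $\ip{\zeta_{2k}'}{\zeta_{2k+1}}\geqslant\ip{\xi'}\eta-10\eps_0$ for all $k$.

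Let $x$ and $y$ be the products formed from these $f_k$. Then
\[ \zeta_{2k}=(f_0f_2\cdots f_{2k-2})^{-1}\xi\to x^{-1}\xi,\qquad\zeta_{2k+1}=(f_1f_3\cdots f_{2k-1})^{-1}\eta\to y^{-1}\eta \]
in norm. Since $\zeta_{2k}'\in C_{r_{2k}}(\zeta_{2k})$, also
\[ \|\zeta_{2k}'-x^{-1}\xi\|\leqslant\|\zeta_{2k}-x^{-1}\xi\|+\sup_{g\in V_{r_{2k}}}\|gx^{-1}\xi-x^{-1}\xi\|\to0 . \]
Thus $\ip{yx^{-1}\xi}\eta=\ip{x^{-1}\xi}{y^{-1}\eta}\geqslant\ip{\xi'}\eta-10\eps_0$, which proves \eqref{claim}.

By the Hahn--Banach theorem, \eqref{claim} says that $\dist(\xi',\conv(Q\xi))\leqslant10\eps_0$. Any element of $\conv(Q\xi)$ within $12\eps_0$ of $\xi'$ is $(W,25\eps_0)$-invariant, and $25\eps_0=\eps$.
\end{proof}

\section{Displacement on bounded sets}\label{sec displacement}
For an affine action on $B$, a point $\xi\in B$ and a set $A\subseteq G$, write
\[ \ell_\xi(A)=\sup_{g\in A}\|g\xi-\xi\|. \]
We have $\ell_\xi(AA')\leqslant\ell_\xi(A)+\ell_\xi(A')$. For bounded $A$, the function $\xi\mapsto\ell_\xi(A)$ is finite, convex and $2$-Lipschitz.

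The error in Theorem \ref{averaging} is proportional to $\|\xi\|$. To make it proportional to the displacement of $\xi$ instead, we move the origin to a suitable circumcenter.

\begin{lem}\label{center}
For $\eps>0$ and $n\geqslant2$ there is a $\sigma\in(0,1]$ so that, for every affine action on a space $B\in\B_n$, every $\xi\in B$ and every $r>0$, some $\xi'\in B$ satisfies
\[ \|\xi'-\xi\|\leqslant n\,\ell_\xi(V_r)\qquad\text{and}\qquad\ell_{\xi'}(V_{\sigma r})\leqslant\eps\,\ell_\xi(V_r). \]
\end{lem}

\begin{proof}
Fix an integer $J>1/\theta(\eps)$ and let $\sigma=2^{-J}$. If $\ell_\xi(V_r)=0$, take $\xi'=\xi$. Otherwise, conjugating the action by a dilation, assume $\ell_\xi(V_r)=1$. Let
\[ R_j=\min_{z\in B}\ \sup\{p(g\xi-z)\mid g\in V_{r/2^j}\}, \]
the minimum being attained by reflexivity. As $1\geqslant R_0\geqslant R_1\geqslant\dots\geqslant0$, some $j<J$ has $R_j-R_{j+1}<\theta(\eps)$. Let $\xi'$ attain $R_j$. Then $p(\xi-\xi')\leqslant1$, so $\|\xi-\xi'\|\leqslant n$. For $g,h\in V_{r/2^{j+1}}$, both $p(g\xi-\xi')$ and $p(g\xi-h\xi')=p(h^{-1}g\xi-\xi')$ are at most $R_j$. Testing $R_{j+1}$ at $z=(\xi'+h\xi')/2$ and using \eqref{convexity}, we get $R_{j+1}\leqslant R_j-\theta(\|h\xi'-\xi'\|)$. Hence $\|h\xi'-\xi'\|<\eps$.
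\end{proof}

\begin{thm}\label{domination}
Let $G$ be a locally Roelcke precompact Polish group and $r>0$.
\begin{itemize}
\item[(a)] For each $n$ there is a compact $Q\subseteq V_{3r}$ so that $\ell_\xi(V_r)\leqslant10\,\ell_\xi(Q)$ for every affine action on a space $B\in\B_n$ and every $\xi\in B$.
\item[(b)] There is a single compact $Q\subseteq G$ so that $\ell_\xi(V_r)\leqslant11\cdot2^n\,\ell_\xi(Q)$ for every $n$, every affine action on a space $B\in\B_n$ and every $\xi\in B$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Let $\eps=1/(4n+12)$ and take $\sigma$ from Lemma \ref{center}. Apply Theorem \ref{averaging} to $\eps$ and $V_{\sigma r}$ to obtain a compact $Q'\subseteq V_{\sigma r}$ and a neighborhood $W$, which we may take to be symmetric and contained in $V_{\sigma r}$. Choose a finite $F\subseteq V_{3r}$ with $V_r\subseteq WFW$, and let $Q=Q'\cup F$.

Consider an affine action with linear part $\pi$, and a point $\xi$. Put $D=\ell_\xi(V_r)$, take $\xi'$ from Lemma \ref{center}, and let $\zeta=\xi-\xi'$. Then $\|\zeta\|\leqslant nD$ and
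\[ \pi(g)\zeta-\zeta=(g\xi-\xi)-(g\xi'-\xi'), \]
so $\|\pi(g)\zeta-\zeta\|$ and $\|g\xi-\xi\|$ differ by at most $\eps D$ for $g\in V_{\sigma r}$. Every element of $\conv(\pi(Q')\zeta)$ is therefore within $\ell_\xi(Q)+\eps D$ of $\zeta$, and one of them is $(W,n\eps D)$-invariant for $\pi$. It follows that
\[ \ell_\xi(W)\leqslant2(\ell_\xi(Q)+\eps D)+n\eps D+\eps D=2\ell_\xi(Q)+D/4 . \]
Thus $D\leqslant\ell_\xi(F)+2\ell_\xi(W)\leqslant5\ell_\xi(Q)+D/2$. Since $D$ is finite, $D\leqslant10\,\ell_\xi(Q)$.

(b) Let $U_k=V_{r/2^k}$, and choose finite sets $S_k\subseteq V_{2r/2^k}$ with $U_k\subseteq U_{k+1}S_kU_{k+1}$. For $n\geqslant2$, let $Q_n$ be given by (a) for the radius $r/2^n$ and the class $\B_n$. Every identity neighborhood contains all but finitely many of these sets, so
\[ Q=\{1\}\cup\bigcup_kS_k\cup\bigcup_nQ_n \]
is compact. We have $\ell_\xi(U_k)\leqslant2\ell_\xi(U_{k+1})+\ell_\xi(Q)$ for all $k$. So if $B\in\B_n$, then
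\[ \ell_\xi(U_0)\leqslant2^n\ell_\xi(U_n)+(2^n-1)\ell_\xi(Q)\leqslant11\cdot2^n\,\ell_\xi(Q). \qedhere \]
\end{proof}

\section{Equivalent characterizations of property (T)}\label{sec characterizations}
A topological group has \emph{property (T)} if there are a compact $Q$ and an $\eps>0$ so that every unitary representation with a $(Q,\eps)$-invariant unit vector has a nonzero invariant vector. A representation on $B$ has a \emph{spectral gap} if there are a compact $Q$ and a constant $c$ with
\[ \dist(\xi,B^G)\leqslant c\,\ell_\xi(Q)\qquad\text{for all }\xi\in B. \]
For superreflexive $B$ we have $B=B^G\oplus\ker P$, so this says that $B/B^G$ has no almost invariant vectors. Following \cite{BFGM}, the group has \emph{property $(T_B)$} if all of its representations on $B$ have a spectral gap, and \emph{property $(F_B)$} if all of its affine actions on $B$ have a fixed point. Property (FH) is $(F_B)$ for all Hilbert spaces $B$.

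For locally compact second countable groups, the next theorem is due to Guichardet; see \cite{BHV,BFGM}. We use his open mapping argument, as adapted to bounded sets in \cite{ADM}.

\begin{thm}\label{F implies T}
Let $G$ be a locally Roelcke precompact Polish group and $B$ a superreflexive space. If $G$ has $(F_B)$, then it has $(T_B)$.
\end{thm}

\begin{proof}
Let $\pi$ be a representation on $B$, and let $Z$ be the space of continuous maps $b\colon G\to B$ with $b(gh)=b(g)+\pi(g)b(h)$. The seminorms $\sup_{g\in V_k}\|b(g)\|$, for $k\geqslant1$, are finite. They make $Z$ a Fr\'echet space, since the $V_k$ are open and cover $G$. The map $B/B^G\to Z$ that sends the class of $\xi$ to $g\mapsto\pi(g)\xi-\xi$ is continuous and injective, and it is surjective by $(F_B)$. By the open mapping theorem, there are $k$ and $c$ with $\dist(\xi,B^G)\leqslant c\,\ell_\xi(V_k)$ for all $\xi$. Now apply Theorem \ref{domination}.
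\end{proof}

An affine action \emph{almost has fixed points} if $\inf_\xi\ell_\xi(Q)=0$ for every compact $Q$. That is, its cocycle vanishes in reduced cohomology, taken with respect to uniform convergence on compact sets. The following proposition uses the rescaling method of Korevaar--Schoen and Gromov \cite{KS,Gromov}. The additional work lies in making the limit action continuous and in detecting its displacement on a compact set.

\begin{prop}\label{limit}
Suppose $G$ is generated by a bounded set and has an affine action without fixed points on a superreflexive space $B$. Then it has an affine action, on a closed subspace of an ultrapower of $B$, that does not almost have fixed points.
\end{prop}

\begin{proof}
Say $V_R$ generates $G$ and $B\in\B_n$. Then $\ell_\xi(V_R)>0$ for all $\xi$. For each $k\geqslant1$ there is a $\xi_k$ such that
\[ \ell_\zeta(V_R)\geqslant\tfrac12\ell_{\xi_k}(V_R)\qquad\text{whenever }\|\zeta-\xi_k\|\leqslant k\,\ell_{\xi_k}(V_R). \]
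Otherwise, halving the displacement repeatedly would give a Cauchy sequence converging to a fixed point. Conjugating by translations and dilations, we obtain affine actions $\alpha_k$ on $B$ whose displacements satisfy $\ell^k_0(V_R)=1$, and $\ell^k_\zeta(V_R)\geqslant\frac12$ for $\|\zeta\|\leqslant k$.

Let $\mathcal U$ be a nonprincipal ultrafilter on $\mathbb N$. As $V_R$ generates $G$, the sequence $(\alpha_k(g)0)_k$ is bounded for each $g$. So the $\alpha_k$ induce a possibly discontinuous action by affine isometries on the ultrapower $B_{\mathcal U}$. For $\zeta=[\zeta_k]\in B_{\mathcal U}$ and $0<r\leqslant R$, put
\[ L_r(\zeta)=\lim_{k\to\mathcal U}\ell^k_{\zeta_k}(V_r),\qquad L(\zeta)=\lim_{r\to0}L_r(\zeta). \]
The function $L$ is convex and $2$-Lipschitz, and by Lemma \ref{center} its infimum on the closed ball of radius $n$ is $0$. Since $B_{\mathcal U}$ is reflexive, the closed set $Y=L^{-1}(0)$ is nonempty. It is an affine subspace, since $L(\lambda\zeta+(1-\lambda)\zeta')\leqslant|\lambda|L(\zeta)+|1-\lambda|L(\zeta')$ for all real $\lambda$. It is invariant, since $\ell^k_{\alpha_k(g)\zeta_k}(V_r)=\ell^k_{\zeta_k}(g^{-1}V_rg)$. The action on $Y$ is continuous, since $\ell_\zeta(V_r)\leqslant L_r(\zeta)$.

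Let $\zeta\in Y$. For $r\leqslant R$, choose a finite $F\subseteq V_{3R}$ with $V_R\subseteq V_rFV_r$. Because $F$ is finite,
\[ \tfrac12\leqslant L_R(\zeta)\leqslant2L_r(\zeta)+\ell_\zeta(F)\leqslant2L_r(\zeta)+\ell_\zeta(V_{3R}). \]
Letting $r\to0$ gives $\ell_\zeta(V_{3R})\geqslant\frac12$. Now $Y$ is a translate of a closed subspace of $B_{\mathcal U}$, which is superreflexive. So Theorem \ref{domination} gives a compact $Q$ with $\inf_{\zeta\in Y}\ell_\zeta(Q)>0$.
\end{proof}

\begin{thm}\label{characterization}
For a locally Roelcke precompact Polish group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ has property (T).
\item $G$ has property (FH).
\item $G$ is generated by a bounded set, and every affine action of $G$ on a Hilbert space almost has fixed points.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\implies$(2) is Delorme's theorem, which holds for all topological groups \cite[Theorem 2.12.4]{BHV}.

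(2)$\implies$(1): If (T) fails, choose for each pair $(Q,\eps)$ a unitary representation with a $(Q,\eps)$-invariant unit vector and no nonzero invariant vector. Their direct sum has no spectral gap, so (FH) fails by Theorem \ref{F implies T}.

(1)$\implies$(3): In view of (2), only the generation needs proof. Choose $k$ so that $V_k$ contains the compact set in the definition of (T), and let $H$ be the open subgroup generated by $V_k$. Then $\ell_2(G/H)$ has a nonzero invariant vector. So $H$ has finite index, and $G$ is generated by $V_k$ and a finite set.

(3)$\implies$(2) follows from Proposition \ref{limit}, as closed subspaces of ultrapowers of Hilbert spaces are Hilbert spaces.
\end{proof}

\subsection{Positive definite functions}
Let $\mathcal P(G)$ be the set of continuous positive definite functions $\varphi$ with $\varphi(1)=1$. Each has the form $\varphi(g)=\ip{g\xi}\xi$ for a unit vector $\xi$ in a unitary representation, and then
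\[ \|g\xi-\xi\|^2=2-2\operatorname{Re}\varphi(g),\qquad|\varphi(ugv)-\varphi(g)|\leqslant\|u\xi-\xi\|+\|v\xi-\xi\|. \]
In particular, $\varphi$ extends continuously to the Roelcke completion $X$.

\begin{cor}\label{positive definite}
On $\mathcal P(G)$, uniform convergence on compact subsets of $G$ coincides with uniform convergence on bounded subsets of $G$, that is, on compact subsets of $X$. This topology is Polish.
\end{cor}

\begin{proof}
Suppose a net $\varphi_i$ converges to $\varphi$ uniformly on compact subsets of $G$, and let $\xi_i$ and $\xi$ be the corresponding vectors. Given $\eps>0$, choose $r$ with $\ell_\xi(V_{3r})<\eps$, and take $Q\subseteq V_{3r}$ from Theorem \ref{domination}(a) for $n=3$. Eventually $\ell_{\xi_i}(Q)\leqslant\eps$, and so $\ell_{\xi_i}(V_r)\leqslant10\eps$. A bounded set $A$ lies in $V_rFV_r$ for some finite $F$, and thus eventually
\[ \sup_A|\varphi_i-\varphi|\leqslant\max_F|\varphi_i-\varphi|+22\eps\leqslant23\eps . \]
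So $\mathcal P(G)$ is homeomorphic to a closed subset of $C(X)$ with the compact-open topology. The latter is Polish because $X$ is locally compact and Polish.
\end{proof}

This also extends the Akemann--Walter characterization of the Haagerup property \cite{AW}. An affine action is \emph{coarsely proper} if the sets $\{g\mid\|g0\|\leqslant R\}$ are bounded.

\begin{cor}
The group $G$ has a coarsely proper affine action on a Hilbert space if and only if the constant function $1$ is a limit, uniformly on compact subsets of $G$, of elements of $\mathcal P(G)\cap C_0(X)$.
\end{cor}

\begin{proof}
Given such an action, the functions $\exp(-\|g0\|^2/k)$ are positive definite by Schoenberg's theorem, lie in $C_0(X)$, and tend to $1$. Conversely, Corollary \ref{positive definite} lets us choose $\varphi_k\in\mathcal P(G)\cap C_0(X)$, with vectors $\xi_k$, so that $|1-\varphi_k|\leqslant2^{-k}$ on $V_k$. Then $b(g)=\bigoplus_{k\geqslant1}(g\xi_k-\xi_k)$ is a continuous cocycle. Off a bounded set we have $|\varphi_1|,\dots,|\varphi_m|\leqslant\frac12$, and there $\|b(g)\|^2\geqslant m$.
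\end{proof}

\section{Kazhdan projections for Roelcke precompact groups}\label{sec projections}
For locally compact groups, a uniform spectral gap on uniformly convex spaces yields a Kazhdan projection \cite{DN}. We obtain the same conclusion by a separation argument, which takes the place of Haar measure. For a compactly supported probability measure $\mu$, write $\pi(\mu)\xi=\int\pi(g)\xi\,d\mu(g)$.

\begin{thm}\label{projection}
Let $G$ be a Roelcke precompact Polish group.
\begin{itemize}
\item[(a)] There is a compact $Q\subseteq G$ so that $\|\xi-P\xi\|\leqslant11\cdot2^n\,\ell_\xi(Q)$ for every $n$, every representation on a space $B\in\B_n$ and every $\xi\in B$. In particular, $G$ has $(T_B)$ for every superreflexive $B$.
\item[(b)] For every $n$ and $\eps>0$ there is a compactly supported probability measure $\mu$ on $G$ so that $\|\pi(\mu)-P\|\leqslant2\eps$ for every representation $\pi$ on a space in $\B_n$.
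\end{itemize}
\end{thm}

\begin{proof}
(a) Here $G=V_r$ for some $r$, and $\|\xi-P\xi\|\leqslant\ell_\xi(G)$ because $P\xi\in\cconv(G\xi)$. Apply Theorem \ref{domination}(b).

(b) Choose a representative of each isomorphism class of representations on separable spaces that carry a norm $p\leqslant\|\cdot\|$ satisfying \eqref{convexity}. Let $E$ be the $\ell_2$-sum of these, each repeated infinitely often. Every vector in a representation on a space in $\B_n$ generates a subrepresentation of this kind, so it suffices to treat $E$. The norms $p$ have a common modulus of convexity, so their $\ell_2$-sum is uniformly convex by Day's theorem \cite{Day}. It is equivalent to the norm of $E$, and hence $E\in\B_m$ for some $m$. From now on, $p$ and $\theta$ refer to $E\in\B_m$.

Let $Q\ni1$ be as in (a), let $c=11\cdot2^m$, and fix an integer $k>1/\theta(\eps/c)$. If $P\zeta=0$ and $\eps\leqslant\|\zeta\|\leqslant1$, then by (a) and \eqref{convexity} some $q\in Q$ has
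\[ p\Big(\frac{\zeta+q\zeta}2\Big)\leqslant p(\zeta)-\theta(\eps/c). \]
Iterating, we see that $\conv(Q^k\zeta)$ contains a vector of norm less than $\eps$ for every $\zeta$ in the unit ball of $\ker P$. Apply this to $\zeta=(\xi-P\xi)/2$. It follows that each of the functions
\[ q\mapsto\ip{q\xi-P\xi}\eta\qquad(\xi\in E,\ \eta\in E^*,\ \|\xi\|,\|\eta\|\leqslant1) \]
takes a value at most $2\eps$ on the compact set $Q^k$.

These functions form a convex subset of $C(Q^k)$. Indeed, the combination with weights $\lambda$ and $1-\lambda$ of the functions of $(\xi,\eta)$ and $(\xi',\eta')$ is the function of
\[ \big(\sqrt\lambda\,\xi\oplus\sqrt{1-\lambda}\,\xi',\ \sqrt\lambda\,\eta\oplus\sqrt{1-\lambda}\,\eta'\big) \]
in $E\oplus_2E\cong E$. Separate this set from the open convex set $\{f\mid\min f>2\eps\}$. The separating functional is bounded below on the latter, and so is positive. After normalization it is a probability measure $\mu$ on $Q^k$ against which each of our functions has integral at most $2\eps$. This is the required estimate.
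\end{proof}

\begin{rem}
A strongly continuous action of $G$ by bounded operators has norms bounded on some identity neighborhood $V$, by the Banach--Steinhaus theorem, and hence on $G=VFV$. It is therefore isometric for an equivalent norm. So Theorem \ref{projection} applies to all such actions on superreflexive spaces. It is thus an analogue, for these spaces, of V.~Lafforgue's strong Banach property (T) \cite{Lafforgue}.
\end{rem}

\section{Examples delimiting the hypotheses}\label{sec examples}
First, local Roelcke precompactness cannot be relaxed to local boundedness.

\begin{exmp}
The Polish group $L^0([0,1],\mathbb T)$ is coarsely bounded, so it has (FH). By \cite{Pestov}, it does not have property (T).
\end{exmp}

Second, the Roelcke precompact group $\operatorname{Aut}(\mathbb Q,<)$ already detects superreflexivity.

\begin{prop}
Let $\mathcal C$ be a class of Banach spaces closed under duals and finite representability. Every representation of $\operatorname{Aut}(\mathbb Q,<)$ on a member of $\mathcal C$ has a spectral gap if and only if all members of $\mathcal C$ are superreflexive.
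\end{prop}

\begin{proof}
One direction is Theorem \ref{projection}. For the other, suppose $B\in\mathcal C$ is not superreflexive. We first find a space $Y\in\mathcal C$ that is the closed span of vectors $(e_t)_{t\in\mathbb Q}$ of norm at most $1$ such that
\begin{itemize}
\item[(i)] $\|\sum_i\lambda_ie_{t_i}\|$ does not depend on the choice of $t_1<\dots<t_k$,
\item[(ii)] $\dist(\conv\{e_s\mid s\leqslant t\},\conv\{e_s\mid s>t\})\geqslant\frac12$ for all $t$, and
\item[(iii)] $\|\sum_{i=1}^k\pm(e_{s_i}-e_{s_i'})\|=o(k)$, uniformly over all signs and all choices of $s_1<s_1'<\dots<s_k<s_k'$.
\end{itemize}
If $B$ has no nontrivial Rademacher type, then $\ell_1$ is finitely representable in $B$ \cite{Pisier73}. So $\ell_\infty(\mathbb Q)\in\mathcal C$, and we let $e_t$ be the indicator function of $(-\infty,t]$.

Suppose instead that $B$ has type $\tau>1$. As $B$ is not superreflexive, its unit ball contains arbitrarily long finite sequences satisfying (ii) \cite{James72}. By Ramsey's theorem and compactness, there is a family satisfying (i) and (ii) whose closed span $Y$ is finitely representable in $B$. For (iii) we use an observation of Brunel and Sucheston \cite{BS}: deleting a term from the sum does not increase its norm. Indeed, subdivide $[s_j,s_j']$ into $M$ intervals. By (i), replacing $s_j,s_j'$ with the endpoints of any one of them preserves the norm, and averaging over the $M$ choices divides the $j$th term by $M$. Now let $M\to\infty$. It follows that a change of signs alters the norm by a factor of at most $2$, so type $\tau$ bounds it by $O(k^{1/\tau})$.

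By (i), $ge_t=e_{g(t)}$ defines a representation of $G=\operatorname{Aut}(\mathbb Q,<)$ on $Y$. Let $Q\ni1$ be compact. The sets $Qt$ and $Q^{-1}t$ are finite, so we can choose $t_1<t_2<\cdots$ with $\max Qt_i<\min Qt_{i+1}$. Put $\xi_k=\frac1k\sum_{i\leqslant k}e_{t_i}$. By (iii), $\ell_{\xi_k}(Q)\to0$. But some $g\in G$ has $g(t_1)>t_k$, so (ii) gives $\ell_{\xi_k}(G)\geqslant\frac12$, and therefore $\dist(\xi_k,Y^G)\geqslant\frac14$. So there is no spectral gap.
\end{proof}

There are nonreflexive spaces of type $2$ \cite{James78}. The second case of the proof therefore shows that Theorem \ref{projection} does not extend to all spaces of nontrivial type, the class considered in \cite{Lafforgue}.

Two questions are left open. We do not know whether the set in Theorem \ref{projection}(a) can be taken finite, with other constants, when $G$ has no nontrivial compact quotient. Nor do we know whether the average in Theorem \ref{averaging} can be taken with respect to one measure that works for all vectors, even for unitary representations.

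\end{document}
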